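# Exact and Guard-Band-Free Synthesis of Arbitrary Single-Qubit Gates with Linear Optics and Frequency Encoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give analytical constructions of frequency-bin qubit gates from electro-optic phase modulators (EOMs) and pulse shapers. Three single-tone EOMs and two pulse shapers realize every single-qubit unitary with fidelity and success probability exactly equal to one. The number three is minimal: two EOMs realize only phase gates exactly, for any finite number of radio-frequency (RF) tones.

We then show that parallel operation needs no guard bands. Three two-tone EOMs, or five single-tone EOMs, apply a Hadamard gate to every qubit of a fully occupied frequency comb, with fidelity and success probability above 0.9999. This gives 64 gates in 128 bins, where the known three-component time-bin designs give 47 and 28 at fidelity 0.99. Independently chosen gates on any number of qubits can be synthesized to error $\varepsilon$ with $O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ single-tone EOMs. In contrast, the time-bin encoding requires a total modulation index proportional to the number of qubits.

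## I. INTRODUCTION

A single optical fiber carries hundreds of phase-stable frequency modes, which makes frequency an attractive degree of freedom for quantum information. Spectral linear-optical quantum computation (S-LOQC) [1] processes these modes with electro-optic phase modulators (EOM, [E]) and pulse shapers (PS, [P]). Its main difficulty is that an EOM couples each bin to an infinite ladder of sidebands. Light that leaves a qubit lowers the success probability and disturbs neighboring qubits.

Several works have addressed this leakage. Lukens and Lougovski [1] numerically designed a Hadamard gate with two EOMs and unconstrained RF waveforms. In [2], a single-tone [EPE] configuration reached a success probability of about 0.974, and parallel gates had to be spaced four bins apart. Arbitrary gates were optimized numerically in [3] at fidelity at least 0.9999. The success probability exceeded 0.95 for two-tone [EPE] and 0.999 for single-tone [EPEPE].

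Henry *et al.* [4] compared the [EPE] and [PEP] configurations in two encodings. For one time-bin qubit they obtained an exact single-tone synthesis of every gate, while in frequency encoding they obtained only phase gates exactly. With 128 modes, they found 28, 47 and 53 parallel time-bin Hadamard gates for one, two and three tones, against 16 frequency-bin gates. They concluded that time encoding is better suited to parallelization.

Since then, parallel [EPE] gates have been applied to entangled photons [5], and an integrated PS has confined a Hadamard gate to four bins with success probability near 0.97 [6]. Operation without guard bands was recently proposed with acousto-optic hardware [7]. That work names guard bands and the reliance on numerical design as two drawbacks of the electro-optic platform.

Here we remove both drawbacks for single-qubit gates, and strengthen both main results of [4] at the cost of additional components. We extend exact single-tone synthesis to frequency encoding, with the minimal number of EOMs. We also extend parallel synthesis from a fraction of the qubits to all of them, with an independent gate on each.

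Section II describes the components, and Section III states the synthesis problem. Section IV treats one qubit. Section V treats many qubits, first in frequency encoding and then in time encoding. All new results are analytical; their decimal values come from tabulated Bessel values or explicit series.

## II. TIME AND FREQUENCY FORMALISM

### A. Optical modes and qubits

As in [3], one photon occupies frequency bins $|j\rangle$, $j\in\mathbb Z$, with spacing $\Omega$. We measure time $t$ in units of $1/\Omega$ and identify $|j\rangle$ with the function $e^{ijt}$. The average over one period is written $\langle\cdot\rangle$, and $\|f\|_2^2=\langle|f|^2\rangle$.

Unless stated otherwise, qubit $j$ is encoded in

$$\mathcal H_j=\mathrm{span}\{|2j\rangle,|2j+1\rangle\},$$

with projector $\Pi_j$. Every bin thus belongs to a qubit. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\|\cdot\|$ is the operator norm.

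### B. Pulse shaper

A PS acts as $P|j\rangle=e^{i\varphi_j}|j\rangle$, with arbitrary phases. The linear phase $\varphi_j=j\chi$ is the delay $\Delta_\chi:\psi(t)\mapsto\psi(t+\chi)$.

### C. Electro-optic phase modulator

An EOM $E[f]$ multiplies the field by $e^{if(t)}$, where $f$ is real and $2\pi$-periodic. The drive is *band-limited* if $f$ is a trigonometric polynomial. It is *single-tone*, with modulation index $\mu$, if $f(t)=\mu\sin(t+\vartheta)$. In that case

$$\langle j+k|E[f]|j\rangle=e^{ik\vartheta}J_k(\mu).\tag{1}$$

For a cascade with drives $f_1,\dots,f_L$, we set $\Lambda=\sum_l\max_t|f_l'(t)|$. For single tones this is the total modulation index. All components are taken to be lossless.

## III. PROBLEM DEFINITION

### A. Objective and performance metrics

Let $V$ be a cascade of EOMs and PSs, and let $W$ be its $2\times2$ block on one qubit. For a target gate $U$, the success probability and fidelity are [3,4]

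$$\mathcal P=\tfrac12\mathrm{Tr}(W^\dagger W),\qquad \mathcal F=\frac{|\mathrm{Tr}(U^\dagger W)|^2}{4\mathcal P}.$$

Both are at most one. The synthesis is *exact* when both equal one.

For a parallel target $T=\bigoplus_jU_j$, we use the error

$$\delta(V,T)=\sup_j\|(V-T)\Pi_j\|,$$

which includes leakage into other qubits. Every unit vector $\psi\in\mathcal H_j$ satisfies $\mathrm{Re}\langle T\psi|V\psi\rangle\ge1-\delta^2/2$. Hence, on every qubit,

$$\min(\mathcal F,\mathcal P)\ge\mathcal F\mathcal P\ge1-\delta^2.\tag{2}$$

Since $V_2V_1-T_2T_1=V_2(V_1-T_1)+(V_2-T_2)T_1$ and $T_1$ commutes with each $\Pi_j$, errors at most add:

$$\delta(V_2V_1,T_2T_1)\le\delta(V_1,T_1)+\delta(V_2,T_2).\tag{3}$$

### B. Reduction to real rotations

Every single-qubit unitary can be written

$$U=D\,R(\theta)\,D',\qquad R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad 0\le\theta\le\frac\pi2,\tag{4}$$

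with $D,D'$ diagonal unitaries. The Hadamard gate is $H=R(\pi/4)\sigma_3$.

As observed in [3], $D$ and $D'$ need no extra component. On each qubit, $\Delta_\chi$ acts as $\mathrm{diag}(1,e^{i\chi})$ up to a global phase. Moreover $\Delta_\chi E[f]=E[f(\cdot+\chi)]\Delta_\chi$, so a delay at either end of a cascade can be absorbed into the nearest inner PS. For one qubit, or for a gate common to all qubits, it therefore suffices to synthesize $R(\theta)$.

For independent gates we use the Mach–Zehnder identity

$$R(\pi/4)\,e^{i\theta\sigma_3}R(-\pi/4)=e^{i\theta\sigma_1}.\tag{5}$$

Conjugation by $\mathrm{diag}(1,-i)$ turns the right side into $R(\theta)$, and $R(-\pi/4)=\sigma_3R(\pi/4)\sigma_3$. Writing $T_\theta=\bigoplus_jR(\theta)$, any family of gates thus factors as

$$\bigoplus_jU_j=P_3\,T_{\pi/4}\,P_2\,T_{\pi/4}\,P_1,\tag{6}$$

where only the three PSs depend on the gates.

## IV. RESULTS FOR SINGLE-QUBIT GATE SYNTHESIS

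| Configuration | Tones | Performance for arbitrary gates |
|---|---|---|
| [EPE], numerical [3] | 2 | $\mathcal F\ge0.9999$, $\mathcal P>0.95$ |
| [EPEPE], numerical [3] | 1 | $\mathcal F\ge0.9999$, $\mathcal P>0.999$ |
| **At most two EOMs** | **any finite number** | **only phase gates are exact** |
| **[EPEPE]** | **1** | **every gate is exact** |

TABLE I. Synthesis on one frequency-bin qubit. Bold entries are proved below.

### A. [EPE] configuration

> **Proposition 1.** If a cascade with at most two band-limited EOMs has $\mathcal P=1$ on a qubit, then it acts on that qubit as a phase gate.

*Proof.* Take the qubit $\mathcal H_0$. Outer PSs affect neither the hypothesis nor the conclusion, so let $V=E[g]PE[f]$, possibly with a zero drive. The condition $\mathcal P=1$ means that $V$ preserves $\mathcal H_0$ and that $W$ is unitary.

Let $c_k$ and $c_k'$ be the Fourier coefficients of $e^{if}$ and $e^{-ig}$. Row $k$ of the identity $PE[f]\Pi_0=E[-g]V\Pi_0$ reads

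$$e^{i\varphi_k}(c_k,\;c_{k-1})=(c'_k,\;c'_{k-1})\,W.$$

The vectors $(c_k,c_{k-1})$ and $(c'_k,c'_{k-1})$ therefore have a common norm $n_k$, and $|c_k|,|c'_k|\le n_{k+1}$. The first component gives $|W_{10}||c'_{k-1}|\le2n_{k+1}$. If $W_{10}\ne0$, then for all $k$

$$n_k\le|c'_k|+|c'_{k-1}|\le\Big(1+\frac2{|W_{10}|}\Big)n_{k+1}.$$

Some $n_k$ is nonzero, so $n_k$ decays at most exponentially as $k\to+\infty$. But $e^{if}$ is an entire periodic function, whose Fourier coefficients decay faster than any exponential. Thus $W_{10}=0$, and $W$ is diagonal. ∎

There is no conflict with [1], where the waveforms were not constrained to be band-limited.

### B. [EPEPE] configuration

A single EOM already acts on a qubit as a rotation multiplied by a scalar smaller than one. This fact underlies the [PEP] gates of [4]. It is also the setting of oblivious amplitude amplification [8]. With matched phases, as in exact quantum search [9], one round of amplification raises any amplitude of at least $1/2$ to one. The smallest amplitude we need turns out to be $0.519$.

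> **Proposition 2.** The single-tone [EPEPE] configuration synthesizes every single-qubit unitary exactly. The three EOMs have a common modulation index, smaller than $2.405$.

*Proof.* By Section III B, it suffices to synthesize $R(\theta)$ on $\mathcal H_0$ for $0\le\theta\le\pi/2$. Put $E=E[\mu\sin t]$ and $\Pi=\Pi_0$. By Eq. (1) and $J_{-1}=-J_1$,

$$\Pi E\Pi=\begin{pmatrix}J_0(\mu)&-J_1(\mu)\\ J_1(\mu)&J_0(\mu)\end{pmatrix}=s\,R(\theta),\qquad\text{where } se^{i\theta}=J_0(\mu)+iJ_1(\mu).\tag{7}$$

Let $\mu_0=2.4048\ldots$ be the first zero of $J_0$. From $J_0'=-J_1$ and $J_1'=J_0-J_1/\mu$ we get $d(s^2)/d\mu=-2J_1^2/\mu\le0$. On $[0,\mu_0]$ we therefore have

$$s\ge J_1(\mu_0)=0.5191\ldots>\tfrac12 .$$

On this interval $\theta$ varies continuously from $0$ to $\pi/2$, so we can fix $\mu$ to give the desired angle. Since $s>1/2$, we can also define

$$\varphi=2\arcsin\frac1{2s}.\tag{8}$$

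Let $Q$ be the PS that applies the phase $\varphi$ to bins $0$ and $1$ and no phase elsewhere. Thus $Q=1+q\Pi$, with $q=e^{i\varphi}-1$. The operator $E^\dagger$ is the same EOM with its RF phase shifted by $\pi$. Consider

$$V=E\,Q\,E^\dagger\,Q\,E=E+q(E\Pi+\Pi E)+q^2E\Pi E^\dagger\Pi E.$$

By Eq. (7), its qubit block is $W=(1+2q+q^2s^2)\,sR(\theta)$. Equation (8) gives $qs=ie^{i\varphi/2}$, and so $q^2s^2=-e^{i\varphi}=-(1+q)$. Therefore

$$W=qs\,R(\theta)=ie^{i\varphi/2}R(\theta),$$

and $\mathcal F=\mathcal P=1$. ∎

The Hadamard gate corresponds to $(\mu,\varphi)\approx(1.435,\,1.403)$, and the bit flip to $(\mu,\varphi)\approx(2.405,\,2.597)$. Propositions 1 and 2 show that every non-diagonal gate needs exactly three band-limited EOMs, and that additional tones cannot lower this number.

## V. PARALLELIZATION OF QUBIT GATE SYNTHESIS

| Encoding | Gates | Resources | Tones | Qubits in 128 modes | Performance |
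|---|---|---|---|---|---|
| Frequency [4] | $H$ | [EPE] | 1 | 16 | $\mathcal P>0.96$ |
| Frequency [6] | $H$ | [EPE] | 1 | room for 32 | $\mathcal P\approx0.97$ |
| Time [4] | $H$ | 3 components | 1, 2, 3 | 28, 47, 53 | $\mathcal F\ge0.99$, $\mathcal P\ge0.9999$ |
| **Frequency** | $H$ | 3 EOMs | 1 | **64** | $\mathcal{FP}>0.9989$ |
| **Frequency** | $H$ | 5 EOMs | 1 | **64** | $\mathcal{FP}>0.9999$ |
| **Frequency** | $H$ | 3 EOMs | 2 | **64** | $\mathcal{FP}>0.9999$ |
| **Frequency** | independent | 10 EOMs | 1 | **64** | $\mathcal{FP}>0.9997$ |
| **Frequency** | independent | 6 EOMs | 3 | **64** | $\mathcal{FP}>0.99999$ |

TABLE II. Parallel synthesis. Bold rows are proved below, use only the tones $\Omega,3\Omega,5\Omega$, and hold for any number of qubits.

### A. Frequency encoding

#### 1. Interleaved qubits

If the RF frequency is allowed to grow with the number of qubits, Proposition 2 parallelizes without error.

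> **Proposition 3.** Encode $n$ qubits on the pairs $\{|j\rangle,|j+n\rangle\}$, $0\le j<n$, and drive the EOMs with the single tone $n\Omega$. Three EOMs apply any common gate exactly to all the qubits. Six EOMs apply $n$ independent gates exactly and act as the identity on all other bins.

*Proof.* Each residue class of bins modulo $n$ is invariant and is a copy of the system of Proposition 2. Using the same settings on each class proves the first claim.

For the second, let $V$ be this cascade for $\theta=\pi/4$. It preserves each qubit, and hence also the span of the remaining bins. Let $P$ act as $e^{i\theta_j\sigma_3}$ on qubit $j$ and as the identity elsewhere. By Eq. (5), $VPV^\dagger$ acts as $e^{i\theta_j\sigma_1}$ on qubit $j$ and as the identity elsewhere. Two outer PSs supply the remaining diagonal factors. ∎

We now return to the adjacent pairs $\mathcal H_j$, for which no RF resource will depend on the number of qubits.

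#### 2. Even and odd bins

Split the field into its even and odd bins and write $\Psi(t)=(\psi_{\rm e}(t),\psi_{\rm o}(t))^T$, so that $\|\psi\|^2=\langle|\Psi|^2\rangle$.

If $f$ contains only odd harmonics, multiplication by $f$ exchanges the two parities. Then $E[f]$ acts on $\Psi$ as $e^{if(t)\sigma_1}$. The PS with phases $\varphi_j=(-1)^j\phi$ acts as $e^{i\phi\sigma_3}$. We call this PS $Z$ when $\phi=\pi/4$, so that $Z^\dagger E[f]Z$ acts as $e^{if(t)\sigma_2}$.

The target $T_\theta$ acts as

$$T_\theta(t)=\begin{pmatrix}\cos\theta&-e^{-it}\sin\theta\\ e^{it}\sin\theta&\cos\theta\end{pmatrix}=\cos\theta+i\sin\theta\,(x\sigma_1+y\sigma_2),\tag{9}$$

where $x=\sin t$ and $y=-\cos t$. For odd-harmonic drives $\alpha,\beta$, the [EPEPE] cascade $E[\alpha]Z^\dagger E[\beta]ZE[\alpha]$ acts as

$$V(t)=e^{i\alpha\sigma_1}e^{i\beta\sigma_2}e^{i\alpha\sigma_1}=\cos\beta\,e^{2i\alpha\sigma_1}+i\sin\beta\,\sigma_2.\tag{10}$$

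Matching Eqs. (9) and (10) is an Euler decomposition at each $t$. A similar pointwise decomposition was used in [10] to realize quantum walks with three patterned wave plates.

A unit vector of $\mathcal H_j$ has $|\Psi(t)|=1$ for all $t$. Also, the difference of two $SU(2)$ matrices is a multiple of a unitary. It follows that

$$\delta(V,T_\theta)^2=\big\langle\|V(t)-T_\theta(t)\|^2\big\rangle=2-\big\langle\mathrm{Tr}\,T_\theta(t)^\dagger V(t)\big\rangle.\tag{11}$$

#### 3. Multi-tone RF driving of the EOM

> **Proposition 4.** Let $0\le\theta<\pi/2$ and $r=\tan(\theta/2)$. With the $K$ tones $\Omega,3\Omega,\dots,(2K-1)\Omega$, the [EPEPE] configuration applies $R(\theta)$ to all qubits with
> $$\delta\le\frac{\sqrt2\,\tan\theta}{2K+1}\,r^{2K}.$$

*Proof.* Take

$$\alpha=\tfrac12\arctan(x\tan\theta),\qquad\beta=\arcsin(y\sin\theta).$$

Both contain only odd harmonics. Since $\cos\beta=(\cos^2\theta+x^2\sin^2\theta)^{1/2}$, Eqs. (9) and (10) coincide. Now replace $\alpha,\beta$ by their Fourier truncations $\alpha_K,\beta_K$ at order $2K-1$. By Eq. (11),

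$$\delta\le2\|\alpha-\alpha_K\|_2+\|\beta-\beta_K\|_2.$$

Put

$$\gamma=\frac1{\sqrt2}\sum_{n\ge K}2r^{2n+1}=\frac{r^{2K}\tan\theta}{\sqrt2}.$$

We show that each of the two terms is at most $\gamma/(2K+1)$. For the first, this follows from

$$2\alpha=\mathrm{Im}\log\frac{1+re^{it}}{1-re^{it}}=\sum_{n\ge0}\frac{2r^{2n+1}}{2n+1}\sin(2n+1)t.$$

For the second, shift time so that $y=\sin t$. With $p_n$ the Legendre polynomials,

$$\beta'(t)=\frac{2r\cos t}{\sqrt{1+2r^2\cos2t+r^4}}=2r\cos t\sum_{n\ge0}(-r^2)^np_n(\cos2t).$$

The terms with $n<K$ have degree at most $2K-1$. Since $|p_n|\le1$ on $[-1,1]$, the remainder has norm at most $\gamma$. Fourier truncation is the best approximation in $\|\cdot\|_2$, so $\|\beta'-\beta_K'\|_2\le\gamma$. All harmonics of $\beta-\beta_K$ have order at least $2K+1$, which gives $\|\beta-\beta_K\|_2\le\gamma/(2K+1)$. ∎

For the Hadamard gate, $r=\sqrt2-1$. Two tones give $\delta^2<7\times10^{-5}$, and three tones give $\delta^2<1.1\times10^{-6}$. The convergence is exponential because the ideal waveforms are analytic, unlike the square wave required in [4].

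#### 4. Single-tone RF driving of the EOM

> **Proposition 5.** A Hadamard gate can be applied to all qubits with $\mathcal{FP}>0.9989$ by three single-tone EOMs, and with $\mathcal{FP}>0.9999$ by five. In both cases $\Lambda<1.6$.

*Proof.* In Eq. (10), take $\alpha=ax/2$ and $\beta=by$, and put $\rho=\sqrt{a^2+b^2}$. The integral representation of $J_0$ gives $\langle\cos ax\,\cos by\rangle=J_0(\rho)$. Differentiating with respect to $a$ gives $\langle x\sin ax\,\cos by\rangle=aJ_1(\rho)/\rho$. Also $\langle y\sin by\rangle=J_1(b)$. Equation (11) becomes

$$\delta^2=2-2J_0(\rho)\cos\theta-2\Big[\frac a\rho J_1(\rho)+J_1(b)\Big]\sin\theta.\tag{12}$$

Appendix A evaluates this expression in two cases:

$$\begin{aligned}(\theta,a,b)&=(\pi/4,\ 0.83,\ 0.76):&\delta^2&<1.06\times10^{-3},\\ (\theta,a,b)&=(\pi/8,\ 0.398,\ 0.39):&\delta^2&<1.7\times10^{-5}.\end{aligned}$$

The first case, with Eq. (2), proves the claim for three EOMs, with $\Lambda=1.59$.

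Next, apply the second cascade twice. By Eq. (3), this gives $T_{\pi/4}$ with $\delta^2<6.8\times10^{-5}$. The two adjacent EOMs merge, leaving five with indices $0.199$, $0.39$, $0.398$, $0.39$, $0.199$. Their sum is $1.576$. ∎

#### 5. Independent gates and arbitrary precision

By Eqs. (3) and (6), any approximation of $T_{\pi/4}$ yields arbitrary independent gates, with twice the number of EOMs and at most twice the error $\delta$. This gives the last two rows of Table II. A single tone also suffices for any prescribed precision.

> **Proposition 6.** For every family of single-qubit unitaries $(U_j)_{j\in\mathbb Z}$ and every $0<\varepsilon<1/100$, there is a cascade $V$ with $\|V-\bigoplus_jU_j\|\le\varepsilon$ that uses
> $$L=O\!\left(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)$$
> single-tone EOMs, each of index at most one. The implied constant is absolute, and the RF settings do not depend on the gates.

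*Proof.* For every sufficiently large even $d$, Appendix B approximates $T_{\pi/4}$ using $16d+2$ such EOMs, with operator-norm error at most

$$6\left(\frac{\pi}{2d^{1/7}}\right)^{d/2}=\exp\!\Big[-\big(\tfrac1{14}-o(1)\big)\,d\ln d\Big].$$

This is at most $\varepsilon/2$ for some $d=O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$. Insert two copies into Eq. (6). ∎

Because this bound is in operator norm, the error on any $n$-photon state is at most $n\varepsilon$.

The single-tone approximations of $T_{\pi/4}$ above use periodic spectral phases. With such phases a nonzero error is unavoidable.

> **Proposition 7.** Let $V$ be a finite cascade of single-tone EOMs and of PSs whose phases are periodic in $j$. If $V|j\rangle$ occupies finitely many bins, then it is proportional to $|j\rangle$.

*Proof.* Put $z=e^{it}$. A periodic PS is a finite linear combination of delays. A single-tone EOM multiplies the field by $\exp(\lambda z-\bar\lambda/z)$ for some $\lambda\in\mathbb C$. By induction,

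$$V|j\rangle=z^j\sum_\lambda C_\lambda\exp(\lambda z-\bar\lambda/z),$$

a finite sum with distinct $\lambda$ and nonzero $C_\lambda$. By hypothesis, this equals a Laurent polynomial on the unit circle, and hence for all $z\ne0$.

Suppose that some $\lambda$ is nonzero, and choose one of largest modulus. Along $z=u\bar\lambda$, $u\to+\infty$, its term grows exponentially and dominates all the others. A Laurent polynomial cannot grow in this way, so only $\lambda=0$ occurs. ∎

### B. Time encoding

We finally consider the encoding of [4], in its cyclic model. There are $M$ time bins $|t_k\rangle$, with $k$ taken modulo $M$, and qubit $k$ is the pair $(|t_k\rangle,|t_{k+M/2}\rangle)$. An EOM multiplies $|t_k\rangle$ by $e^{if(2\pi k/M)}$. Every PS commutes with the one-bin shift $\Delta:|t_k\rangle\mapsto|t_{k+1}\rangle$. The following bound allows any number of components, any band-limited drives and any PS settings.

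> **Proposition 8.** Fix $0\le\eta<1/2$, and call a time-bin qubit good if $\mathcal{FP}\ge1-\eta$ for the Hadamard gate. If some qubit is good, then the number $\mathcal N_{\rm bad}$ of qubits that are not good satisfies
> $$(\mathcal N_{\rm bad}+1)\,\Lambda\ge\frac{M}{2\pi}\big(\sqrt{1-\eta}-\sqrt\eta\big).$$

*Proof.* For any integer $k$, let $W_k$ be the block of $V$ on the ordered pair $(|t_k\rangle,|t_{k+M/2}\rangle)$. Then $W_{k+M/2}=\sigma_1W_k\sigma_1$.

Conjugation by $\Delta^g$ leaves each PS unchanged, and changes $E[f]$ by at most $(2\pi g/M)\max|f'|$ in norm. Summing over the cascade,

$$\|W_{k+g}-W_k\|\le2\pi g\Lambda/M.$$

Use the inner product $(A,B)=\frac12\mathrm{Tr}(A^\dagger B)$, for which $\mathcal{FP}=|(H,W_k)|^2$ and $(W_k,W_k)\le1$. The matrices $H$ and $\sigma_1H\sigma_1$ are orthonormal. Hence a good qubit $k$ satisfies

$$|(H,W_k)|\ge\sqrt{1-\eta},\qquad|(H,W_{k+M/2})|=|(\sigma_1H\sigma_1,W_k)|\le\sqrt\eta.$$

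Let $k_1$ and $k_2$ be the first and last good indices in $\{0,\dots,M/2-1\}$, and put $g=k_1+M/2-k_2$. Comparing $W_{k_2}$ with $W_{k_2+g}=W_{k_1+M/2}$ gives $\sqrt{1-\eta}-\sqrt\eta\le2\pi g\Lambda/M$. The $g-1$ qubits outside $[k_1,k_2]$ are not good, so $g\le\mathcal N_{\rm bad}+1$. ∎

The thresholds of [4] are $\mathcal F\ge0.99$ and $\mathcal P\ge0.9999$. Meeting them on all time-bin qubits requires $\Lambda>0.142\,M$, so $\Lambda>18$ for $M=128$. By Proposition 5, frequency encoding meets them on all qubits with $\Lambda<1.6$.

## VI. CONCLUSIONS AND OUTLOOK

We have considered two tasks: (i) the exact synthesis of a single-qubit gate, and (ii) its parallelization.

For (i), three band-limited EOMs are necessary and sufficient for every non-diagonal frequency-bin gate. One tone is enough, and Eqs. (7) and (8) give the settings.

For (ii), every frequency bin can carry information, with a number of components and an RF bandwidth that do not depend on the number of qubits. The advantage of time encoding found in [4] for three components thus reverses for slightly longer cascades.

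These statements concern ideal devices. Each added component has an insertion loss, currently several decibels [6], which $\mathcal P$ does not include. The PSs must also transmit and shape the sidebands beyond the two ends of the occupied band, although this margin is shared by all the qubits. The constants in Proposition 6 are large, so Propositions 2–5 are the ones suited to experiments.

We have not shown that the scaling of Proposition 6 is optimal. It also remains open whether aperiodic spectral phases allow exact gates on arbitrarily many adjacent qubits with a bounded number of EOMs driven at $\Omega$.

## APPENDICES

### Appendix A: Evaluation of Eq. (12)

For $\zeta=z^2/4<1$, the Bessel series alternate with decreasing terms. Therefore

$$J_0(z)\ge1-\zeta+\frac{\zeta^2}4-\frac{\zeta^3}{36}+\frac{\zeta^4}{576}-\frac{\zeta^5}{14400},$$

$$\frac{2J_1(z)}z\ge1-\frac\zeta2+\frac{\zeta^2}{12}-\frac{\zeta^3}{144}+\frac{\zeta^4}{2880}-\frac{\zeta^5}{86400}.$$

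Rounding down gives the lower bounds in the last three columns.

| $(a,b)$ | $\rho^2/4$ | $J_0(\rho)$ | $aJ_1(\rho)/\rho$ | $J_1(b)$ |
|---|---|---|---|---|
| $(0.83,\,0.76)$ | 0.316625 | 0.7075733 | 0.3526772 | 0.3532164 |
| $(0.398,\,0.39)$ | 0.077626 | 0.9238675 | 0.1913754 | 0.1913159 |

The first row gives $\delta^2\le2-1.4134669\sqrt2<1.06\times10^{-3}$. The second gives

$$\delta^2\le2-2\big(0.9238675\cos\tfrac\pi8+0.3826913\sin\tfrac\pi8\big)<1.7\times10^{-5}.$$

The same bounds hold in the cyclic model of [4] for even $M\ge128$. There, Eqs. (9)–(11) are unchanged, except that averages run over $M$ equally spaced times. The averaged functions are entire and bounded by $100$ on $|\mathrm{Im}\,t|\le1$. Their $k$th Fourier coefficients are thus at most $100e^{-|k|}$, and the averages change by less than $10^{-50}$.

### Appendix B: Single-tone approximation of $T_{\pi/4}$

We first approximate the target by Strang splitting [11]. We then synthesize the remaining error by quantum signal processing [12,13]. Compensating a splitting error by a second method is a known strategy in Hamiltonian simulation [14]. Here the error is small on a large complex disc, which makes the convergence faster than exponential.

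We use the following result (Theorems 3 and 5 in the arXiv version of [13]).

*Let $k$ be even. Let $\tilde p$ be a real even polynomial of degree at most $k$, and $\tilde q$ a real odd polynomial of degree at most $k-1$, with $\tilde p(c)^2+(1-c^2)\tilde q(c)^2\le1$ on $[-1,1]$. Then there are phases $\phi_0,\dots,\phi_k$ such that*

$$e^{i\phi_0\sigma_3}\prod_{l=1}^k\big(e^{i\xi\sigma_1}e^{i\phi_l\sigma_3}\big)=\begin{pmatrix}p&iq\sin\xi\\ i\bar q\sin\xi&\bar p\end{pmatrix},\tag{B1}$$

*where $p,q$ are polynomials in $\cos\xi$ with real parts $\tilde p,\tilde q$.*

The result is stated for $\xi\in[0,\pi]$, and extends to all real $\xi$ because both sides are trigonometric polynomials.

#### 1. Synthesis of a weak analytic waveform

> **Lemma.** Let $d\ge2$ be even and $B\ge2$. Let $g$ be odd, analytic on the closed disc $|x|\le B$ and real on the real axis, with $|e^{ig}-1|\le1/d$ on that disc. Put $\kappa=\pi/(4B)$. There is a product $G$ of the form (B1), with $k=4d$ and $\xi=\kappa x$, such that
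> $$\|G-e^{ig(x)\sigma_1}\|\le2\Big(\frac\pi{2B}\Big)^{d/2}\qquad(-1\le x\le1).$$

*Proof.* The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$. Hence

$$F(u)=\exp\!\Big[i\,g\Big(\frac{2B}\pi\arcsin u\Big)\Big]$$

is analytic for $|u|<1$, continuous for $|u|\le1$, and satisfies $|F-1|\le1/d$. Its Taylor coefficients obey $F_0=1$ and $|F_m|\le1/d$ for $m\ge1$. For real $u$, we have $|F(u)|=1$ and $F(-u)=\overline{F(u)}$.

Let $F_{<d}=\sum_{m<d}F_mu^m$. On the unit circle, $|F-F_{<d}|\le1/d+(d-1)/d=1$. The maximum principle then gives $|F-F_{<d}|\le|u|^d$ in the disc. Set $h=(1-u^d)F_{<d}$. For $u\in[-1,1]$,

$$|h|\le(1-u^d)(1+u^d)\le1,\qquad|h-F|\le2u^d.$$

The polynomial $h$ has degree at most $2d-1$. Its real part is even and its imaginary part is odd. Substitute $u=\sin2\xi$, so that $u^2=4\cos^2\xi\,(1-\cos^2\xi)$. We obtain

$$h(\sin2\xi)=\tilde p(\cos\xi)+i\sin\xi\;\tilde q(\cos\xi),$$

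where $\tilde p,\tilde q$ satisfy the hypotheses of (B1) with $k=4d$. Let $G$ be the corresponding product.

For $\xi=\kappa x$ with $x\in[-1,1]$, we have $F(u)=e^{ig(x)}$ and $|u|\le\pi/(2B)$. Therefore

$$\|G-e^{ig\sigma_1}\|^2=2-\mathrm{Tr}(e^{-ig\sigma_1}G)=2-2\,\mathrm{Re}(\bar Fh)\le4u^d\le4\Big(\frac\pi{2B}\Big)^d.\qquad∎$$

With $x=\sin t$, the product $G$ is a cascade of $4d$ single-tone EOMs of index $\kappa$, by Section V A 2. Shifting the RF phase and conjugating by $Z$ gives the same statement for $e^{ig(y)\sigma_2}$.

#### 2. The splitting error on a complex domain

Let $d$ be large and even. Put $\theta=\pi/4$, $B=d^{1/7}$ and $\tau=\theta/(2d)$. For complex $x,y$, define

$$A=i(x\sigma_1+y\sigma_2),\qquad S=e^{i\tau x\sigma_1/2}e^{i\tau y\sigma_2}e^{i\tau x\sigma_1/2},\qquad C=S^{-d}(\cos\theta+A\sin\theta)S^{-d}.$$

We estimate $C$ on the set

$$\Gamma=\{(x,y)\in\mathbb C^2:\ x^2+y^2=1,\ |x|,|y|\le2B\}.$$

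On $\Gamma$ we have $A^2=-1$. So, for every real $v$,

$$e^{vA}=\cos v+A\sin v,\qquad\|e^{vA}\|\le5B.$$

The Taylor series of $S^{-1}$ and $e^{-\tau A}$ agree through order $\tau^2$, and $\tau B\to0$. Thus $S^{-1}=e^{-\tau A}+N$ with $\|N\|=O(B^3/d^3)$, uniformly on $\Gamma$.

Expand the $d$th power and merge adjacent exponentials. A term with $m$ factors $N$ then contains at most $m+1$ exponentials, so

$$\|S^{-d}-e^{-\theta A/2}\|\le5B\big[(1+5B\|N\|)^d-1\big]=O(B^5/d^2).$$

With $N'=S^{-d}-e^{-\theta A/2}$, we have $C-1=N'e^{\theta A/2}+e^{\theta A/2}N'+N'e^{\theta A}N'$. Hence

$$\|C-1\|=O(B^6/d^2)=O(d^{-8/7})\quad\text{on }\Gamma.\tag{B2}$$

#### 3. Synthesis of the correction

Consider matrices $c_0+ic_1\sigma_1+ic_2\sigma_2$ whose coefficients are entire in $(x,y)$, real for real arguments, and have these parities:

- $c_0$ is even in both variables;
- $c_1$ is odd in $x$ and even in $y$;
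- $c_2$ is even in $x$ and odd in $y$.

Multiplying such a matrix on both sides by $e^{ivx\sigma_1}$, with $v$ real, rotates $(c_0,c_1)$ through the angle $2vx$ and fixes $c_2$. This preserves the class, and so does multiplication on both sides by $e^{ivy\sigma_2}$. The matrix $\cos\theta+A\sin\theta$ is in the class, and $S^{-d}$ is a palindromic product of such factors. Therefore $C$ is in the class.

On $x^2+y^2=1$, we can substitute $y^2=1-x^2$ in $c_0,c_1$, and $x^2=1-y^2$ in $c_2$. Then $c_0,c_1$ become entire functions of $x$ alone, and $c_2$ an entire function of $y$ alone.

Every complex number of modulus at most $B$ occurs as the $x$ coordinate of a point of $\Gamma$, and also as a $y$ coordinate. By Eq. (B2), for large $d$ the functions

$$\alpha(x)=\tfrac12\arctan\frac{c_1(x)}{c_0(x)},\qquad\beta(y)=\arcsin c_2(y)$$

are therefore analytic and $O(d^{-8/7})$ on the closed disc of radius $B$. They are odd, and real on the real axis. Since $d^{-8/7}=o(1/d)$, both satisfy the hypotheses of the Lemma.

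For real $t$, we have $C\in SU(2)$ and $c_0>0$, so $\cos\beta=(c_0^2+c_1^2)^{1/2}$. Equation (10) then gives $C=e^{i\alpha\sigma_1}e^{i\beta\sigma_2}e^{i\alpha\sigma_1}$, that is,

$$T_{\pi/4}(t)=S^d\,e^{i\alpha(x)\sigma_1}\,e^{i\beta(y)\sigma_2}\,e^{i\alpha(x)\sigma_1}\,S^d.$$

After merging neighbors, each factor $S^d$ is a cascade of $2d+1$ single-tone EOMs of index at most $\tau$. Replace each of the three middle factors using the Lemma. The resulting cascade has $16d+2$ EOMs, all of index at most one. Its error is at most $6(\pi/(2B))^{d/2}$ for every real $t$, and hence in operator norm. This is the bound used in Proposition 6.
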